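\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Pres}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mubar}{\bar{\mu}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\Wbar}{\bar{W}}
\DeclareMathOperator{\var}{var}

\title{Compensation functions for factors of shifts of finite type: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\pi:X\to Y$ be an infinite-to-one factor map on an irreducible shift of finite type. Antonioli proved that the relative equilibrium states of a $1$-Dini function over a fully supported measure have full support and positive relative entropy. He also constructed a compensation function, $p$-Dini for all $p>1$, whose relative equilibrium states lie on a subshift where $\pi$ is finite-to-one. We give short elementary proofs of both theorems. The first rewrites at most one word in each long block, at a random position. The second counts non-minimal dyadic subwords. The same arguments place the transition between variations of order $o(1/n)$ and of order $O(1/n)$.
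\end{abstract}

\section{Introduction}

A factor map $\pi:X\to Y$ between subshifts can lose entropy, and the amount lost depends on the invariant measure. Compensation functions, which go back to Boyle and Tuncel \cite{BT} and Walters \cite{Wcompfn}, offset this loss with a single potential. Writing $\Pres$ for topological pressure, one calls $f\in C(X)$ a \emph{compensation function} if
\[
\Pres_X(f+\phi\circ\pi)=\Pres_Y(\phi)\qquad\text{for all }\phi\in C(Y).
\]
Such a function may balance the entropy that is produced in the fibers, or it may make producing any entropy there too expensive. Antonioli \cite{A} named the two behaviours as follows.

\begin{defn}
A compensation function is of \emph{oracle type} if its relative equilibrium states over each fully supported invariant measure on $Y$ have full support and positive relative entropy.
\end{defn}

\begin{defn}
A compensation function is of \emph{Walters type} if all its relative equilibrium states are carried by one subshift $X_0\subset X$ which $\pi$ maps finite-to-one onto $Y$.
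\end{defn}

The main result of \cite{A} has two halves. For an infinite-to-one map on an irreducible shift of finite type, summable variation forces oracle type, and yet some compensation function of Walters type is $p$-Dini for every $p>1$. We reprove both halves, in slightly stronger form, as Theorems \ref{thm:1dini} and \ref{thm:pdini}.

In \cite{A} the first half is proved by two perturbations driven by a marker process. The estimates use Pinsker's formula, the $\bar d$-continuity of entropy and three lemmas of Yoo \cite{Yoo}. Here one perturbation gives both conclusions, and only the entropy of finite words is estimated. The second half is proved in \cite{A} by building an extension of $X$ from ``clothespinning sequences'', lifting measures to it, inducing, and applying the formulas of Abramov and Kac. Here a different choice of function reduces all of this to a short induction and one use of Jensen's inequality. No lemma of \cite{A} or \cite{Yoo} is assumed.

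\section{Preliminaries}

Throughout, $X$ is a shift of finite type with shift map $T$, and $\pi$ is a $1$-block code from $X$ onto $Y$. We write $\M(X)$ for the invariant probability measures, $[w]$ for the cylinder of a word $w$ at coordinate $0$, and $x_I$ for the restriction of $x$ to an interval $I$. A measure $\mu\in\M(X)$ \emph{lies over} $\nu=\mu\circ\pi^{-1}$, and its \emph{relative entropy} is $h(\mu)-h(\nu)\ge0$. It is a \emph{relative equilibrium state of $f$ over $\nu$} if it maximizes $h(\mu)+\int f\,d\mu$ among the invariant measures over $\nu$.

For $f\in C(X)$ put
\[
\var_n f=\max\bigl\{|f(x)-f(x')| : x_{[-n,n]}=x'_{[-n,n]}\bigr\},\qquad V_N(f)=\sum_{n=0}^{N-1}\var_n f .
\]
The function $f$ is \emph{$p$-Dini} if $\sum_n(\var_nf)^p<\infty$. Passing to a higher block presentation shifts the index of $\var_n$ by a bounded amount, which affects none of our statements. So we assume that $X$ is $1$-step, and let $a$ be the size of its alphabet.

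Two words of $X$ are \emph{equivalent}, written $u\sim v$, if they have the same first letter, the same last letter and the same image under $\pi$ (hence the same length). A pair of distinct equivalent words is a \emph{diamond}. Since $X$ is $1$-step, replacing an occurrence of $u$ by an equivalent word turns a point of $X$ into a point of $X$ with the same image. Note also that
\begin{equation}\label{eq:pigeon}
\text{among $a^2+1$ points of a fiber, some two form a diamond on an interval.}
\end{equation}
Indeed, take an interval on which the points are pairwise different. Two of them agree at both of its ends.

Besides the elementary properties of Shannon entropy $H$, we use three textbook facts (see \cite{Wbook} for background).
\begin{enumerate}
\item[(F1)] On any subshift $X$, $\Pres_X(f)=\sup_{\mu\in\M(X)}\{h(\mu)+\int f\,d\mu\}$.
\item[(F2)] Under a factor map between subshifts, every invariant measure on the image has an invariant lift.
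\item[(F3)] Let $\xi$ be a random point of $X$ whose law is $T^N$-invariant, and let $\mubar$ be the average of the laws of $\xi,T\xi,\dots,T^{N-1}\xi$. Then $\mubar\in\M(X)$ and $Nh(\mubar)=\lim_{K\to\infty}\frac1K H(\xi_{[0,KN)})$.
\end{enumerate}
Fact (F3) holds because $T^N$-entropy is affine and takes the same value on the $N$ laws.

Several ideas below come from earlier work. Improving a measure by local changes is the method of Lanford and Ruelle \cite{LR}, and it is used over a factor in \cite{PQS,Yoo,A}. Gibbs properties of relative equilibrium states are proved in \cite{AQ} for $f=0$ and in \cite{BGMT} for absolutely summable interactions. They are the closest relatives of Lemma \ref{lem:rewrite}, which asks for much less. Using the subshift of Marcus, Petersen and Williams \cite{MPW} to obtain a compensation function follows \cite{Wcompfn,A}. Potentials that confine equilibrium states to a subshift go back to Hofbauer \cite{H}. Chazottes, Kucherenko and Quas \cite{CKQ} construct them for arbitrary subshifts, and we borrow from them the idea of a dyadic decomposition. Lemma \ref{lem:kraft} is a Kraft inequality for binary trees, of a kind familiar in coding theory \cite{WST}. Condition \eqref{eq:weak} below is the symbolic form of the weak log-log Dini condition, which Jiang, Li and Sun \cite{JLS} identify as the threshold for freezing in the nonrelative setting.

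We need one combinatorial lemma. It is a weak form of a lemma from \cite{Yoo}, and the minimal choice in its proof is modelled on magic words \cite[\S9.1]{LM}.

\begin{lem}\label{lem:paths}
Let $X$ be irreducible, let $Z\subset X$ be a subshift with $\pi(Z)=Y$, and let $w$ be a word of $X$. Then some word $u$ of $Z$ is equivalent to a word $v$ of $X$ that contains $w$.
\end{lem}

\begin{proof}
For a word $y$ of $Y$, let $D(y)\ne\emptyset$ be the set of first letters of the words of $Z$ with image $y$. Extending $y$ to the right can only shrink this set. Fix $y$ with $|D(y)|$ least, so that $D(y')=D(y)$ for every word $y'$ of $Y$ beginning with $y$.

Let $m$ be a word of $Z$ with image $y$. By irreducibility there is a word $c$ that begins with $m$, contains $w$, and has all its powers allowed in $X$. The first letter of $c$ lies in $D(y)=D(\pi(c^{a+1}))$. So $Z$ has a word $z_0z_1\cdots z_a$ that starts with this letter and is made of blocks $z_i$ with $\pi(z_i)=\pi(c)$. Two of these $a+1$ blocks, say $z_i$ and $z_j$ with $i<j$, start with the same letter $e$. Put
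\[
u=z_0\cdots z_{j-1}\,e,\qquad v=c^{\,j-i}\,z_0\cdots z_{i-1}\,e .
\]
Then $u$ is a word of $Z$. The word $z_0\cdots z_{i-1}e$ belongs to $Z$ and starts with the first letter of $c$ (also when $i=0$), so $v$ is a word of $X$. Both $u$ and $v$ start with that letter, end with $e$, and have image $\pi(c)^j\pi(e)$.
\end{proof}

\section{Oracle-type compensation functions}

The first theorem concerns all sufficiently regular functions, whether or not they are compensation functions.

\begin{thm}\label{thm:1dini}
Let $X$ be an irreducible shift of finite type and $\pi:X\to Y$ an infinite-to-one $1$-block factor map. Let $f\in C(X)$ be $1$-Dini or, more generally, satisfy
\begin{equation}\label{eq:weak}
\liminf_{N\to\infty}\frac{V_N(f)}{\log N}=0 .
\end{equation}
If $\mu$ is a relative equilibrium state of $f$ over a fully supported $\nu\in\M(Y)$, then $\mu$ is fully supported and $h(\mu)>h(\nu)$. Hence a compensation function satisfying \eqref{eq:weak} is of oracle type.
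\end{thm}

Both conclusions come from the next lemma. If its conclusion failed, one change at a random place in a block of length $N$ would gain entropy of order $\log N$, at a cost of order $1+V_N(f)$.

\begin{lem}\label{lem:rewrite}
Let $f$ satisfy \eqref{eq:weak} and let $\mu$ be a relative equilibrium state of $f$ over $\nu$. If $u,v$ is a diamond with $\mu[u]>0$, then $\mu[v]>0$ and $h(\mu)>h(\nu)$.
\end{lem}

\begin{proof}
Let $\ell=|u|$, fix $N\ge\ell$, and put $M=N-\ell+1$. Let $x$ be a random point with law $\mu$. In each block $[kN,(k+1)N)$ choose a \emph{window} uniformly among the $M$ subintervals of length $\ell$, independently of $x$ and of the other blocks. In every window where $x$ reads $u$, write $v$ instead. The resulting point $\xbar$ lies in $X$, has the same image as $x$, and has a $T^N$-invariant law. So the measure $\mubar$ obtained from $\xbar$ by (F3) lies over $\nu$.

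\emph{The integral.} Removing the window from $[0,N)$ leaves at most two intervals, and $x$ and $\xbar$ agree on them. If $t$ lies in one of these at distance $n$ from its nearer end, then $|f(T^t\xbar)-f(T^tx)|\le\var_nf$. Each $n$ arises at most four times, so
\begin{equation}\label{eq:cost}
N\Bigl|\int f\,d\mubar-\int f\,d\mu\Bigr|\le\E\sum_{t=0}^{N-1}|f(T^t\xbar)-f(T^tx)|\le 2\ell\|f\|_\infty+4V_N(f).
\end{equation}

\emph{The entropy.} Put $W=x_{[0,KN)}$ and $\Wbar=\xbar_{[0,KN)}$. Then
\[
H(\Wbar)-H(W)=H(\Wbar\mid W)-H(W\mid\Wbar).
\]
Given $W$, the $K$ blocks of $\Wbar$ are independent. Suppose that a block of $W$ has $r$ occurrences of $u$. Rewriting one of them gives $r$ different changed blocks, because the first changed coordinate locates the window. Each has probability $1/M$, so the conditional entropy of this block is at least $(r/M)\log M$. As $\E r=M\mu[u]$,
\[
H(\Wbar\mid W)\ge K\mu[u]\log M .
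\]
Now suppose that the conclusion of the lemma fails. There are two cases.
\begin{itemize}
\item Suppose $h(\mu)=h(\nu)$. Since $\Wbar$ determines $\pi(W)$, we have $H(W\mid\Wbar)\le H(W)-H(\pi(W))=o(K)$.
\item Suppose $\mu[v]=0$. Then almost surely $W$ contains no $v$, so a block was changed exactly when it contains $v$ in $\Wbar$. In a changed block, the first occurrence of $v$ overlaps the window and starts no later than the window does. This leaves at most $\ell$ positions for the window, and its position determines the original block. Hence $H(W\mid\Wbar)\le K\log\ell$.
\end{itemize}
In either case, dividing by $K$ and letting $K\to\infty$ gives
\[
N\bigl(h(\mubar)-h(\mu)\bigr)\ge\mu[u]\log M-\log\ell .
\]
Together with \eqref{eq:cost} and the maximality of $\mu$, this yields
\[
\mu[u]\log(N-\ell+1)\le\log\ell+2\ell\|f\|_\infty+4V_N(f)
\]
for every $N\ge\ell$, which contradicts \eqref{eq:weak}.
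\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1dini}]
Let $Z$ be the support of $\mu$. The set $\pi(Z)$ is closed and has full $\nu$-measure, so it equals $Y$. Given a word $w$ of $X$, take $u$ and $v$ from Lemma \ref{lem:paths}. Then $\mu[u]>0$, so $\mu[v]>0$, either because $u=v$ or by Lemma \ref{lem:rewrite}. Thus $\mu[w]>0$, and $\mu$ is fully supported.

Since $\pi$ has an infinite fiber, \eqref{eq:pigeon} provides a diamond. Its words have positive measure by what we have just shown, so Lemma \ref{lem:rewrite} gives $h(\mu)>h(\nu)$.
\end{proof}

\section{Walters-type compensation functions}

The second theorem does not require irreducibility.

\begin{thm}\label{thm:pdini}
Every $1$-block factor map $\pi:X\to Y$ on a shift of finite type has a compensation function $f$ of Walters type with $\var_nf=O(1/n)$. In particular, $f$ is $p$-Dini for all $p>1$.
\end{thm}

A minimal word, in the sense defined below, is determined by its image and its end letters. Any other word can be described by giving its middle letter and then describing its two halves. The relative entropy is therefore at most a constant times the frequency of non-minimal dyadic subwords, and $f$ will charge for exactly those.

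\subsection{Dyadic subwords}

We first recall the construction of \cite{MPW}. Order the alphabet, and let $\U$ be the set of words of $X$ that are lexicographically least in their equivalence class. We call these words \emph{minimal}. Subwords of minimal words are minimal, since replacing a subword by a smaller equivalent one gives a smaller equivalent word. Let $X_0$ be the subshift of points all of whose subwords are minimal. Every word of $Y$ has a minimal preimage, so $\pi(X_0)=Y$ by compactness. Two minimal words never form a diamond, so $\pi|_{X_0}$ is at most $a^2$-to-one by \eqref{eq:pigeon}.

The \emph{dyadic subwords} of a word $w=w_0\cdots w_{2^k}$ are the words $w_{[i2^j,(i+1)2^j]}$ with $1\le j\le k$ and $0\le i<2^{k-j}$. Let $b(w)$ be the number of pairs $(i,j)$ for which this subword is not minimal.

\begin{lem}\label{lem:kraft}
Every equivalence class $C$ of words of length $2^k+1$ satisfies
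\[
\sum_{w\in C}(4a)^{-b(w)}\le2 .
\]
\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$ the class has one element. For $k\ge1$, the minimal word of $C$ contributes at most $1$. Every other $w\in C$ has $b(w)=1+b(w')+b(w'')$, where $w'$ and $w''$ are its two halves, which share the middle letter. Once this letter is chosen, the classes of $w'$ and $w''$ are determined. So these words contribute at most $(4a)^{-1}\cdot a\cdot2\cdot2=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pdini}}

Let $B_j=\{x\in X: x_{[0,2^j]}\notin\U\}$. Fix $\beta>\log(4a)$ and define
\[
g=\sum_{j\ge1}2^{-j}\,\mathbf 1_{B_j},\qquad f=-\beta g .
\]
Only the terms with $2^j>n$ contribute to $\var_ng$, so $\var_nf\le2\beta/(n+1)$.

Let $\mu\in\M(X)$ lie over $\nu$, and let $W=x_{[0,2^k]}$, where $x$ has law $\mu$. The preimages of a word of $Y$ fall into at most $a^2$ classes. By Jensen's inequality and Lemma \ref{lem:kraft},
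\begin{align*}
H(W)-H(\pi(W))-\log(4a)\,\E b(W)
&=\E\log\frac{\nu[\pi(W)]\,(4a)^{-b(W)}}{\mu[W]}\\
&\le\log\sum_{|w|=2^k+1}\nu[\pi(w)]\,(4a)^{-b(w)}\le\log(2a^2).
\end{align*}
By invariance, $\E b(W)=\sum_{j=1}^k2^{k-j}\mu(B_j)\le2^k\int g\,d\mu$. Dividing by $2^k$ and letting $k\to\infty$, we obtain
\begin{equation}\label{eq:main}
0\le h(\mu)-h(\nu)\le\log(4a)\int g\,d\mu .
\end{equation}
Since $\beta>\log(4a)$, it follows that
\[
h(\mu)+\int f\,d\mu\le h(\nu),
\]
with equality if and only if $\int g\,d\mu=0$. The latter says that $\mu(B_j)=0$ for all $j$. As $\mu$ is invariant and subwords of minimal words are minimal, this is equivalent to $\mu(X_0)=1$.

By (F2), every $\nu\in\M(Y)$ has an invariant lift carried by $X_0$. So the maximum of $h(\mu)+\int f\,d\mu$ among measures over $\nu$ is $h(\nu)$, and the relative equilibrium states are exactly the lifts carried by $X_0$. By \eqref{eq:main} they have zero relative entropy. Finally, for $\phi\in C(Y)$, (F1) gives
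\begin{align*}
\Pres_X(f+\phi\circ\pi)&=\sup_{\nu\in\M(Y)}\ \sup_{\mu\text{ over }\nu}\Bigl\{h(\mu)+\int f\,d\mu+\int\phi\,d\nu\Bigr\}\\
&=\sup_{\nu\in\M(Y)}\Bigl\{h(\nu)+\int\phi\,d\nu\Bigr\}=\Pres_Y(\phi).
\end{align*}
Thus $f$ is a compensation function of Walters type. \qed

\section{Phase transition and open questions}

Let $X$ be irreducible and $\pi$ infinite-to-one. Then $Y$ carries a fully supported invariant measure, and relative equilibrium states over it exist because entropy is upper semicontinuous. For a function of Walters type they lie on a proper subshift, so by Theorem \ref{thm:1dini} no such function satisfies \eqref{eq:weak}. In particular, none has $\var_nf=o(1/n)$, while Theorem \ref{thm:pdini} supplies one with $\var_nf=O(1/n)$. The function in \cite{A} is built on the profile $(\log n)/n$. The phase transition found there at $p=1$ therefore occurs exactly at the rate $1/n$. Our estimates do not identify the constant.

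\begin{ques}
For a given $\pi$, what is the infimum of $\limsup_{n\to\infty}n\var_nf$ over all compensation functions $f$ of Walters type? The proof of Theorem \ref{thm:pdini} shows that it is at most $2\log(4a)$.
\end{ques}

\begin{thebibliography}{99}

\bibitem{AQ} M.~Allahbakhshi and A.~Quas. Class degree and relative maximal entropy. \emph{Trans. Amer. Math. Soc.}, 365:1347--1368, 2013.

\bibitem{A} J.~Antonioli. Compensation functions for factors of shifts of finite type. \emph{Ergodic Theory Dynam. Systems}, 36:375--389, 2016. arXiv:1309.6340.

\bibitem{BGMT} S.~Barbieri, R.~G\'omez, B.~Marcus, and S.~Taati. Equivalence of relative Gibbs and relative equilibrium measures for actions of countable amenable groups. \emph{Nonlinearity}, 33, 2020. arXiv:1809.00078.

\bibitem{BT} M.~Boyle and S.~Tuncel. Infinite-to-one codes and Markov measures. \emph{Trans. Amer. Math. Soc.}, 285:657--684, 1984.

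\bibitem{CKQ} J.-R.~Chazottes, T.~Kucherenko, and A.~Quas. Freezing phase transitions for lattice systems and higher-dimensional subshifts. arXiv:2504.20881, 2025.

\bibitem{H} F.~Hofbauer. Examples for the nonuniqueness of the equilibrium state. \emph{Trans. Amer. Math. Soc.}, 228:223--241, 1977.

\bibitem{JLS} Y.~Jiang, Z.~Li, and Y.~Sun. Typical periodic optimization and freezing phase transition: Dini potentials and beyond. arXiv:2610.31327, 2026.

\bibitem{LR} O.~E. Lanford and D.~Ruelle. Observables at infinity and states with short range correlations in statistical mechanics. \emph{Comm. Math. Phys.}, 13:194--215, 1969.

\bibitem{LM} D.~Lind and B.~Marcus. \emph{An Introduction to Symbolic Dynamics and Coding}. Cambridge University Press, 1995.

\bibitem{MPW} B.~Marcus, K.~Petersen, and S.~Williams. Transmission rates and factors of Markov chains. \emph{Contemp. Math.}, 26:279--293, 1984.

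\bibitem{PQS} K.~Petersen, A.~Quas, and S.~Shin. Measures of maximal relative entropy. \emph{Ergodic Theory Dynam. Systems}, 23:207--223, 2003.

\bibitem{Wbook} P.~Walters. \emph{An Introduction to Ergodic Theory}. Springer, 1982.

\bibitem{Wcompfn} P.~Walters. Relative pressure, relative equilibrium states, compensation functions and many-to-one codes between subshifts. \emph{Trans. Amer. Math. Soc.}, 296:1--31, 1986.

\bibitem{WST} F.~Willems, Y.~Shtarkov, and T.~Tjalkens. The context-tree weighting method: basic properties. \emph{IEEE Trans. Inform. Theory}, 41:653--664, 1995.

\bibitem{Yoo} J.~Yoo. Measures of maximal relative entropy with full support. \emph{Ergodic Theory Dynam. Systems}, 31:1889--1899, 2011.

\end{thebibliography}

\end{document}
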